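\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{hyperref}

\newcommand{\E}{{\mathbb E}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\SSS}{{\mathbb S}}
\newcommand{\real}{{\mathbb R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\dd}{\textup{d}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

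\title[Hilbert's theorem with singular sets]{Hilbert's Theorem for Pseudospherical Surfaces With Small Singular Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Hilbert's theorem, any realization of the hyperbolic plane as a surface in Euclidean $3$-space has singularities. We consider the question of how large the singular set must be. We prove that, if $Z$ is a closed set of zero $1/2$-dimensional Hausdorff measure, then the complement of $Z$ in the hyperbolic plane has no smooth isometric immersion. Nothing is assumed about the behaviour of the immersion near $Z$. Such sets are not removable in general, and we also describe the asymptotic directions at each of their points. The main tool is an estimate for the measure of a diverging family of asymptotic curves that can reach a small disc. In the other direction, we use the geometric Cauchy problem to immerse the complement of a totally disconnected closed set of Hausdorff dimension at most one.
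\end{abstract}

\keywords{Pseudospherical surfaces, Hilbert's theorem, Chebyshev nets, singular sets, Hausdorff measure}
\subjclass[2020]{Primary 53A05; Secondary 53C42, 35L70, 28A78}

\maketitle

\section{Introduction}

The \emph{singular set} of a map $f$ from the hyperbolic plane $\HH^2$ to Euclidean space $\E^3$ is, for us, the complement of the largest open set on which $f$ is a smooth isometric immersion. Hilbert's theorem \cite{hilbert} says that this set is never empty. The problem studied here is to find out how small it can be.

Pseudospherical surfaces are plentiful locally. For instance, Brander and Svensson \cite{bs} construct them with loop groups from a curve and a field of tangent planes along it. When the solutions of this geometric Cauchy problem are continued, cuspidal edges typically appear; see also \cite{brander}. In the real analytic setting, Amsler \cite{amsler} showed that a singular curve is unavoidable. A smooth surface, however, has many continuations, and one might hope to use a sparse set of singular points to keep the edges from forming.

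There is some reason for this hope. The hyperbolic plane has $C^1$ isometric embeddings \cite{kuiper}. Efimov's extension of Hilbert's theorem to curvature $K\leq-1$ \cite{efimov} becomes false if isolated singular points are allowed, as shown by Rozendorn \cite{roz66,roz83}. The singular points in those examples are monkey saddles, around which the asymptotic directions have negative index. Monkey saddles also exist for $K=-1$, and can be used to push back the cuspidal edges \cite{sv,dkm}, but in these constructions the surface fails to be smooth along whole curves.

The closest earlier result that we know of is also due to Rozendorn \cite{roz72}: a complete regular metric of slowly varying negative curvature, and in particular $\HH^2$, cannot be realized by a $C^1$ surface which is regular except at isolated points. Recent quantitative versions of Hilbert's theorem, such as \cite{venk}, concern the growth of the principal curvatures of a surface with no singular points.

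In this article we allow uncountable singular sets, of positive Hausdorff dimension, and we do not assume that the tangent plane has limits on them. Two difficulties appear. The singular points cannot be examined one at a time, since none of them need be isolated. And asymptotic curves can end on the singular set in families of positive measure, as they do at the vertex of a cone, so that there need be no global asymptotic coordinates.

\subsection{Results of this article}
The main result is Theorem \ref{mainthm}: \emph{if $Z\subset\HH^2$ is closed and $\Hm^{1/2}(Z)=0$, then $\HH^2\setminus Z$ has no smooth isometric immersion into $\E^3$.} Thus every singular set has Hausdorff dimension at least $1/2$. The proof is intrinsic, and shows that $\HH^2\setminus Z$ carries no Chebyshev net. It therefore applies to all complete hyperbolic surfaces, and to all $3$-dimensional space forms of curvature greater than $-1$ (Corollary \ref{spaceforms}).

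The exponent $1/2$ comes from Proposition \ref{keyprop}, in Section \ref{divsection}. This states that, in a diverging family of asymptotic curves, those which reach a disc of radius $d$ have transverse measure $O(\sqrt d)$, whatever happens in between them on the way.

In Section \ref{localsection} we apply this to the local structure of a set $Z$ with $\Hm^{1/2}(Z)=0$. Theorem \ref{localthm} shows that each point of $Z$ is removable, or is a point at which the two asymptotic directions have a common limit, or belongs to a discrete set of points of positive index. In particular, negative index cannot be carried by such a set. Proposition \ref{oneside} shows that a point is removable if the surface is regular on one side of an asymptotic curve through it. This is what is needed, in Section \ref{mainsection}, to carry out the strip argument of Holmgren \cite{holmgren}.

In Section \ref{examplesection} we show that a metric condition on $Z$ is necessary. Theorem \ref{cantorthm} gives a smooth isometric immersion of the complement of a totally disconnected closed set of Hausdorff dimension at most one. The immersion extends continuously to $\HH^2$.

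\begin{remark}
The two theorems place the least possible dimension of a singular set in the interval $[1/2,1]$. We have not determined its exact value. The hypothesis $\Hm^{1/2}(Z)=0$ is needed only for Corollary \ref{nodiv}; all other steps use just $\Hm^1(Z)=0$. The continuous extension in Theorem \ref{cantorthm} is not claimed to preserve the lengths of curves that meet the singular set.
\end{remark}

\noindent\textbf{Notation:} Smooth means $C^\infty$, and $\Hm^s$ is $s$-dimensional Hausdorff measure. We orient $\HH^2$, and $J$ denotes rotation by $\pi/2$. \emph{Klein coordinates} $(x,y)$ centred at a point are positively oriented coordinates of the Klein model with that point as origin; in them geodesics are straight lines. The letters $C$, $C_1$, $C_2$ and $M$ denote absolute constants.

\section{The asymptotic net of a pseudospherical surface}

We first recall the classical description of pseudospherical surfaces by their asymptotic curves, and then derive a monotonicity property of these curves.

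\subsection{Chebyshev nets}

\begin{definition}
A \emph{Chebyshev net} on an open set $U\subset\HH^2$ is a pair of smooth line fields $(\PP,\QQ)$ such that, near each point, there are coordinates $(u,v)$ for which $P=\partial_u$ and $Q=\partial_v$ are unit vector fields spanning $\PP$ and $\QQ$.
\end{definition}

We take the coordinates to be positively oriented. They are then unique up to translations and the change $(u,v)\mapsto(-u,-v)$. If $\phi\in(0,\pi)$ is the angle from $P$ to $Q$, the metric, the area form and the Gauss equation are
\begin{equation}\label{sg}
\dd u^2+2\cos\phi\,\dd u\,\dd v+\dd v^2,\qquad
\dd A=\sin\phi\,\dd u\wedge\dd v,\qquad \phi_{uv}=\sin\phi .
\end{equation}
The asymptotic directions of a smooth isometric immersion $U\to\E^3$ form a Chebyshev net, the two families being labelled so that $II=2\sin\phi\,\dd u\,\dd v$. Conversely, for any Chebyshev net, this formula for $II$ solves the Gauss--Codazzi equations.

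As $P$ and $Q$ are commuting unit fields, $\nabla_QP=\nabla_PQ$ is orthogonal to both of them, and so vanishes. Hence $\nabla_PP=-\phi_uJP$. Set $\sigma=\phi_u$. The connection form of $\PP$ is
\begin{equation}\label{omega}
\omega=\ip{\nabla P}{JP}=-\sigma\,\dd u=\dd\theta+\omega_0 .
\end{equation}
Here $\theta$ is the angle, modulo $\pi$, from a fixed smooth unit vector field $E$ on $\HH^2$ to $\PP$, and $\omega_0=\ip{\nabla E}{JE}$ is a smooth form on all of $\HH^2$, with $\dd\omega_0=\dd A$. When Klein coordinates are in use, $E$ points in the direction of $\partial_x$.

By a \emph{leaf} we mean a maximal integral curve of $\QQ$. The leaves have the invariant transverse measure $|\dd u|$, and ``almost every leaf'' refers to this measure. An orientation of a leaf determines $Q$, and hence $P$ and $\sigma$, along it. Reversing the orientation changes the sign of $\sigma$. The neighbouring leaves diverge in the forward direction when $\sigma>0$.

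The \emph{height} of an arc of a leaf is the positive number $h=\int\sin\phi\,|\dd v|$. By \eqref{sg},
\begin{equation}\label{sigmagrows}
\text{along an oriented arc of a leaf, $\sigma$ increases by the height of the arc.}
\end{equation}
Reversing the orientation of $\HH^2$ exchanges the roles of $\PP$ and $\QQ$. Everything proved for one family therefore holds for the other.

\subsection{The geodesics attached to a leaf}
Let $\gamma(v)$ be an oriented leaf, and let $L(v)$ be the complete geodesic through $\gamma(v)$ tangent to $P$. A point is \emph{ahead of} $L(v)$ if it lies in the open half-plane into which $Q$ points, and \emph{behind} $L(v)$ if it lies in the other open half-plane.

\begin{lemma}\label{nested}
Let $\beta=\gamma([a,b])$ be an arc of an oriented leaf, with height $h$.
\begin{enumerate}
\item Every point on or behind $L(a)$ is behind $L(b)$, and $\gamma(b)$ is ahead of $L(a)$.
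\item We have $h\leq\sinh\dist(\gamma(a),L(b))\leq h\cosh(\diam\beta)$.
\item In any Klein coordinates, and for any point $q\in\HH^2\setminus\beta$, the net change of $\arg(z-q)$ as $z$ runs along $\beta$ is at most $2\pi$ in absolute value.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $\HH^2$ as the hyperboloid in Lorentz--Minkowski space $\LL^3$. The field $n=JP$ is parallel along $\gamma$, and so
\begin{equation}\label{nprime}
n'=\ip{n}{\gamma'}\,\gamma=\sin\phi\;\gamma .
\end{equation}
For $z\in\HH^2$, the number $\ip{n(v)}{z}$ is the hyperbolic sine of the signed distance from $z$ to $L(v)$, positive when $z$ is ahead. Integrating \eqref{nprime},
$$
\ip{n(a)}{z}-\ip{n(b)}{z}=\int_a^b\cosh\dist(\gamma(v),z)\,\sin\phi\,\dd v .
$$
This gives (1) and, with $z=\gamma(a)$, also (2). If $q$ lies on $L(c)$ for some $c\in[a,b]$, then each of $\gamma([a,c])$ and $\gamma([c,b])$ lies in a closed half-plane with $q$ on its boundary. Otherwise $q$ is ahead of $L(b)$ or behind $L(a)$, and $\beta$ lies in a half-plane which does not contain $q$. This proves (3).
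\end{proof}

In particular $h\leq\sinh(\diam\beta)$, regardless of the length of $\beta$. By \eqref{nprime}, the angle $\theta$ changes by $O(r)$ along any arc of a leaf which stays in a small disc of radius $r$.

\begin{lemma}\label{ends}
Let $W\subset\HH^2$ be open, let $Z\subset W$ be relatively closed and totally disconnected, and let a Chebyshev net be given on $W\setminus Z$. A forward half-leaf which stays in a compact subset of $W$ converges to a point of $Z$, and $\sigma$, $\theta$ and $L$ have limits along it.
\end{lemma}

\begin{proof}
The half-leaf has finite height, by Lemma \ref{nested}. Each passage through a fixed small coordinate rectangle adds a definite amount to the height, so the half-leaf does not accumulate at any point of $W\setminus Z$. Its limit set is thus a non-empty connected subset of $Z$, that is, a point. The limits exist by \eqref{sigmagrows} and \eqref{nprime}.
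\end{proof}

\section{Diverging leaves}\label{divsection}

An integral arc of $\PP$ of length $m$, along which $\sigma\geq\sigma_0>0$, has width $\int\sin\phi\,\dd u$ at least of the order of $\sigma_0m^2$. This suggests that diverging leaves of measure $m$ cannot all enter a disc of radius much less than $\sigma_0m^2$. We need this when the net is defined only on an arbitrary open set, so that the leaves can be separated from each other, and no integral arc of $\PP$ need cross them all except at the start.

\subsection{The leaves that reach a small disc}
Let a Chebyshev net be given on an open set $U$. Let $B$ be an open disc, not necessarily contained in $U$, with Klein coordinates centred at its centre. We assume that the radius of $B$ is less than a small absolute constant.

A \emph{base} in $B$ is a compact integral arc $I\subset B\cap U$ of $\PP$, with a choice of $P$, such that the angle from $E$ to $P$ is at most $1/100$ in absolute value and $\sigma\geq\sigma_0>0$ along $I$. We identify $I$ with its interval of parameters $u$. For $u\in I$, let $\gamma_u$ be the forward half-leaf starting at $u$, stopped if it leaves $B$.

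As $B$ is small, all the geodesics $L$ along all the $\gamma_u$ are straight lines of slope at most $1/10$ in absolute value, and ``ahead of'' means ``above''. As $\sigma>0$, the arc $I$ is the graph of a concave function. By Lemma \ref{nested}, $\gamma_u$ stays above the tangent line of $I$ at $u$. Hence it never returns to $I$, and it does not meet the open vertical rays going down from the points of $I$. In particular the $\gamma_u$ are pairwise disjoint.

\begin{proposition}\label{keyprop}
Let $I$ be a base in $B$ and let $\delta>0$. There is $d_0>0$ with the following property. If $D\subset B$ is a closed Euclidean disc of radius $d<d_0$, at distance at least $\delta$ from $I$, then the set $A$ of all $u\in I$ such that $\gamma_u$ meets $D$ has measure
$$
|A|\leq C\sqrt{d/\sigma_0}.
$$
\end{proposition}

\begin{proof}
For $u\in A$, stop $\gamma_u$ at its first point $e_u$ in $D$, and let $L_u$ be the geodesic $L$ at $e_u$. Translate the coordinates so that $D$ is centred at the origin. Then $|x|\leq1$ on $B$, and $L_u$ is the graph of a function
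$$
\ell_u(x)=c_u+s_ux,\qquad |c_u|\leq 2d,\quad |s_u|\leq 1/10 .
$$
For a point $(x,y)$ of $\gamma_u$, let $H$ be the height of the remaining arc, from that point to $e_u$. By Lemma \ref{nested}, and since $B$ is small,
\begin{equation}\label{depth}
H/2\leq\ell_u(x)-y\leq2H .
\end{equation}

\textbf{The slopes decrease:} Let $u<u'$ be in $A$. Let $c$ be the path which runs from $e_u$ back along $\gamma_u$, along $I$, and then along $\gamma_{u'}$ to $e_{u'}$. Together with the chord from $e_{u'}$ to $e_u$ it forms a Jordan curve. If $d$ is small compared with $\delta$, the downward rays from $I$ miss $D$, because $D$ contains a point above a tangent line of $I$. These rays therefore lie outside the Jordan curve, which is consequently positively oriented. By Stokes' theorem the integral of $\omega_0$ around it is positive. The chord contributes $O(d)$ to this integral, so \eqref{omega} gives
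$$
\theta(e_{u'})-\theta(e_u)=\int_c(\omega-\omega_0)\leq-\sigma_0(u'-u)+C_1d .
$$
The slope of a direction is a smooth function of the base point and of $\theta$, and its derivative with respect to $\theta$ lies in $[1/2,2]$ in the range under consideration. Hence
\begin{equation}\label{slopes}
s_u-s_{u'}\geq\tfrac12\sigma_0(u'-u)-C_2d\qquad(u<u').
\end{equation}

\textbf{Each leaf lies below all the lines:} Fix $M$ with $M/2-4>C_2+1$. We claim that, for all $u,u'\in A$, the part of $\gamma_u$ on which $H\geq Md$ lies below $L_{u'}$.

Assume that $u<u'$; the case $u>u'$ is symmetric, and the case $u=u'$ is \eqref{depth}. The starting point of $\gamma_u$ is below the tangent line of $I$ at $u'$, and so it is below $L_{u'}$ by Lemma \ref{nested}. If the claim fails, there is a first point $w=(x,y)$ of $\gamma_u$ on $L_{u'}$, and $H\geq Md$ there. By \eqref{depth},
$$
(s_u-s_{u'})\,x\geq (M/2-4)\,d>(C_2+1)\,d .
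$$
In view of \eqref{slopes} and $|x|\leq 1$, this forces $x>d$. Thus $w$ is to the right of $e_{u'}$ on $L_{u'}$.

Now $\gamma_{u'}$, together with the downward ray from its starting point, divides the open Euclidean half-plane below $L_{u'}$ into a left and a right component. The starting point of $\gamma_u$ is in the left one, because its own downward ray is. Since $\gamma_u$ does not cross the dividing curve, $w$ is to the left of $e_{u'}$. This contradiction proves the claim.

\textbf{Comparison of areas:} Set $m=|A|$. We may suppose that $d\leq\sigma_0$ and that $\sigma_0m>16C_2d$, for otherwise there is nothing to prove. Since $I$ is compact, every $\gamma_u$ gains a definite height before it is at distance $\delta$ from $I$. So we may also suppose that $\gamma_u$ has height greater than $2Md$ for all $u\in A$.

Let $A_0$ consist of the points of $A$ which have a part of $A$ of measure at least $m/3$ on each side. Then $|A_0|=m/3$. Let $S$ be the union, over $u\in A_0$, of the arcs of $\gamma_u$ on which $Md\leq H\leq2Md$. By \eqref{sg},
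$$
\area(S)=Md\,m/3 .
$$
Put $Y=\inf_{u'\in A}\ell_{u'}$. At a point $(x,y)\in S$ lying on $\gamma_u$, the claim and \eqref{depth} give
\begin{equation}\label{envelope}
y\leq Y(x)\leq\ell_u(x)\leq y+4Md .
\end{equation}
There are $u_\pm\in A$ with $\pm(u_\pm-u)\geq m/4$. By \eqref{slopes} we have $\pm(s_u-s_{u_\pm})\geq\sigma_0m/16$, and by \eqref{envelope} we have $(s_u-s_{u_\pm})x\leq(4M+4)d$. Therefore
$$
|x|\leq\rho:=\frac{16(4M+4)\,d}{\sigma_0m}.
$$
Thus $S$ lies in the set $\{|x|\leq\rho,\ Y(x)-4Md\leq y\leq Y(x)\}$, which has Euclidean area $8\rho Md$. On $B$, hyperbolic area is at most twice Euclidean area. It follows that $m\leq48\rho$, which is the required estimate.
\end{proof}

\subsection{Leaves that end on the singular set}

\begin{corollary}\label{nodiv}
Let $W\subset\HH^2$ be open, let $Z\subset W$ be relatively closed with $\Hm^{1/2}(Z)=0$, and let a Chebyshev net be given on $W\setminus Z$. For almost every leaf the following holds: if, with either orientation, the leaf converges forwards to a point of $Z$, then the limit of $\sigma$ is not positive.
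\end{corollary}

\begin{proof}
Consider a half-leaf which converges to a point of $Z$, with a positive limit of $\sigma$. It has a tail of the form $\gamma_u$, for a base $I$ in a small disc $B$ with $\overline B\subset W$, and with the limit point in the closed concentric disc $B'$ of half the radius. Countably many pairs $(B,I)$ suffice for all such half-leaves.

Fix one pair. The compact set $Z\cap B'$ has positive distance from $I$, and it can be covered by open Euclidean discs centred on it, with radii $d_j$ such that $\sum\sqrt{d_j}$ is arbitrarily small. By Proposition \ref{keyprop}, the set of $u$ for which $\gamma_u$ converges to a point of $Z\cap B'$ has measure zero.
\end{proof}

\section{The structure of a small singular set}\label{localsection}

Throughout this section $W$, $Z$ and the net are as in Corollary \ref{nodiv}. Note that $\Hm^1(Z)=0$, so $Z$ is totally disconnected and has zero area. An open disc $\Omega$ is called \emph{admissible} if $\overline\Omega\subset W$ and $\partial\Omega\cap Z=\emptyset$, and we use the same word for its boundary circle. For any centre in $W$, almost all small radii are admissible.

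\subsection{The index}
Fix an admissible disc $\Omega$. A \emph{segment} is a maximal arc of a leaf in $\Omega$. By Lemma \ref{ends}, a segment has two ends, each of them at a point of $\partial\Omega$ or of $Z$. At an end $e$, let $\sigma_e$ and $\theta_e$ be the limits of $\sigma$ and $\theta$, with the segment oriented towards $e$. By \eqref{sigmagrows}, the two ends of a segment of height $h$ satisfy
\begin{equation}\label{twoends}
\sigma_e+\sigma_{e'}=h>0 .
\end{equation}

A segment crosses each compact coordinate rectangle only finitely often. We can therefore choose a Borel subset of a countable union of transversals which meets every segment exactly once, and $|\dd u|$ defines a measure $\mu$ on the set of segments. By the invariance of $|\dd u|$, area is obtained by integrating height with respect to $\mu$. Likewise, for a smooth arc $\tau\subset\overline\Omega\setminus Z$, the integral $\int_\tau G\,|\dd u|$ is the $\mu$-integral of the sum of the values of $G$ at the points where the closure of a segment meets $\tau$. For almost every segment these intersections are transverse.

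\begin{lemma}\label{bounded}
Almost every segment has an end on $\partial\Omega$. The measure $\mu$ is finite, and $|\sigma|$ is bounded on $\Omega\setminus Z$.
\end{lemma}

\begin{proof}
By Corollary \ref{nodiv} and \eqref{twoends}, almost no segment has both ends in $Z$. Hence the mass of $\mu$ is at most $\int_{\partial\Omega}|\dd u|$. By \eqref{sigmagrows} and Lemma \ref{nested}, we have $|\sigma|\leq\max_{\partial\Omega}|\sigma|+\sinh(\diam\Omega)$ almost everywhere, and so everywhere on $\Omega\setminus Z$.
\end{proof}

Define $\ind(\Omega)=\frac1{2\pi}\int_{\partial\Omega}\dd\theta\in\frac12{\mathbb Z}$. This is the index of $\PP$ along $\partial\Omega$, and also that of $\QQ$, as the two are transverse. For a Borel set $X\subset\Omega$, let $\nu(X)$ be the integral of $|\sigma_e|\,\dd\mu$ over the segments with an end $e$ in $X\cap Z$. This does not change if $\Omega$ is replaced by another admissible disc containing $X$.

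The next formula is a relative of that of Hazzidakis \cite{hazz}; compare the version with branch points in \cite{sv}.

\begin{proposition}\label{indexprop}
For every admissible disc, $2\pi\ind(\Omega)=\nu(\Omega)\geq0$.
\end{proposition}

\begin{proof}
Let $T$ be the positive tangent of $\partial\Omega$ at a point where $\QQ$ is transverse to it, and let $Q$ point outwards. Then $\dd u(T)<0$, and so $\omega(T)=\sigma_e|\dd u(T)|$. By \eqref{omega} and \eqref{twoends},
$$
2\pi\ind(\Omega)=\int_{\partial\Omega}\omega-\area(\Omega)
=\int\Big(\sum_{e\in\partial\Omega}\sigma_e-h\Big)\dd\mu
=-\int\sum_{e\in Z}\sigma_e\,\dd\mu .
$$
By Corollary \ref{nodiv}, this is $\nu(\Omega)$.
\end{proof}

Since $\nu(\Omega)$ is an integer multiple of $\pi$, we have $\nu(\Omega)=\nu(\{p\})$ for all sufficiently small admissible discs centred at $p$. We call their common index $\ind(p)$. Such a disc contains no point of positive index other than, possibly, $p$. The points of positive index thus form a closed discrete subset of $W$.

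The following lemma shows that $\PP$ can only turn, near a point, through directions in which leaves arrive at that point.

\begin{lemma}\label{sweep}
Let $p\in Z$ be the centre of $\Omega$, and let $\tau_k$ be arcs of admissible circles centred at $p$, with radii tending to zero. Suppose that along each $\tau_k$ a continuous branch of $\theta$ takes all the values in a fixed interval $[a,b]$, where $0<b-a<\pi$. Let $\Sigma$ be the set of segments which meet infinitely many $\tau_k$ and have an end $e$ at $p$ with $\theta_e\in[a,b]$ modulo $\pi$. Then
$$
\int_\Sigma|\sigma_e|\,\dd\mu\geq(b-a)/9 .
$$
\end{lemma}

\begin{proof}
Use Klein coordinates centred at $p$. Shorten $\tau_k$ so that $\theta$ stays in $[a,b]$ and takes the values $a$ and $b$ at the endpoints $q_1$ and $q_2$.

Off the circular arc $\tau_k$, the function $\arg\big((z-q_1)/(z-q_2)\big)$ has a branch with values in an interval of length $2\pi$, and this branch jumps by $2\pi$ across $\tau_k$. By Lemma \ref{nested}(3), an arc of a leaf which avoids $q_1$ and $q_2$, and has its endpoints off $\tau_k$, therefore has algebraic intersection number at most $3$ with $\tau_k$, in absolute value.

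Almost every segment meets $\tau_k$ transversely, in finitely many interior points. Orient the segment, let $z_1,\dots,z_N$ be these points in order, and let $\varepsilon_i$ be the sign of $\dd u(\tau_k')$ at $z_i$. The partial sums of the $\varepsilon_i$ are bounded by $3$, and $\sigma(z_i)$ increases with $i$. Summation by parts gives
$$
\Big|\sum\varepsilon_i\,\sigma(z_i)\Big|\leq9g_k,\qquad g_k:=\max_i|\sigma(z_i)|,
$$
where $g_k=0$ if there are no intersections. By \eqref{omega},
$$
b-a=\Big|\int_{\tau_k}\dd\theta\Big|\leq\Big|\int_{\tau_k}\sigma\,\dd u\Big|+o(1)\leq9\int g_k\,\dd\mu+o(1).
$$
A segment which meets infinitely many of the shortened arcs belongs to $\Sigma$. Hence, almost everywhere, $\limsup g_k$ is at most $|\sigma_e|$ on $\Sigma$ and is zero off $\Sigma$. By Lemma \ref{bounded}, the $g_k$ are uniformly bounded and $\mu$ is finite, so the result follows from Fatou's lemma.
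\end{proof}

\subsection{Points of index zero}

\begin{proposition}\label{zeroindex}
Let $p\in Z$ have index zero. Then $\PP$ and $\QQ$ have limits at $p$. If the two limits are distinct, the net extends to a smooth Chebyshev net on a neighbourhood of $p$.
\end{proposition}

\begin{proof}
\textbf{Existence of the limits:} As $\nu(\{p\})=0$, Lemma \ref{sweep} shows that the oscillation of $\theta$ on the admissible circle of radius $r$ about $p$ tends to zero with $r$. Take two admissible radii $r<r'$. By Lemma \ref{bounded}, some arc of a leaf joins the two circles inside the larger disc, and $\theta$ changes by $O(r')$ along it. So $\theta$ has a limit along the union of the admissible circles. This union is dense, and therefore $\PP$ has a limit at $p$. The same applies to $\QQ$, which has the same index.

\textbf{Smooth extension:} Suppose that the limits are distinct. On a small disc $V$ about $p$ we can choose $P$ and $Q$ consistently on $V\setminus Z$, uniformly close to constant vectors. The closed forms $\dd u$ and $\dd v$ are then bounded. Since $\Hm^1(Z)=0$, there are cut-off functions $0\leq\chi_j\leq1$ which vanish near $Z\cap\overline V$, tend to $1$ almost everywhere, and satisfy $\int|\dd\chi_j|\to0$. It follows that the two forms are closed on $V$ as distributions. They are the differentials of the components of a Lipschitz map $\Phi=(u,v)$. Its derivative is uniformly close to an invertible constant matrix, so $\Phi$ is a bi-Lipschitz homeomorphism onto an open set.

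Work in a small coordinate rectangle about $\Phi(p)$. Almost every coordinate line misses $\Phi(Z)$. By Lemma \ref{bounded}, applied to both families, $\phi_u$ and $\phi_v$ are bounded, so $\phi$ extends to a Lipschitz function with values in $(0,\pi)$. Fix lines $u=u_0$ and $v=v_0$ which miss $\Phi(Z)$. Integrating \eqref{sg} along almost every line $u=\textup{const}$, and then with respect to $u$, gives
$$
\phi(u,v)=\phi(u,v_0)+\phi(u_0,v)-\phi(u_0,v_0)+\int_{u_0}^u\!\int_{v_0}^v\sin\phi
$$
for almost all $v$, and hence for all $v$. Thus $\phi$ is the solution of a Goursat problem with smooth data, and is smooth. Give the rectangle the smooth metric \eqref{sg}. The Lipschitz maps $\Phi$ and $\Phi^{-1}$ have isometric derivatives almost everywhere, so $\Phi$ locally preserves distances. A distance preserving homeomorphism of smooth Riemannian manifolds is smooth \cite{ms}. Hence $(u,v)$ are smooth Chebyshev coordinates near $p$.
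\end{proof}

\begin{theorem}\label{localthm}
Let $W\subset\HH^2$ be open, let $Z\subset W$ be relatively closed with $\Hm^{1/2}(Z)=0$, and let $f:W\setminus Z\to\E^3$ be a smooth isometric immersion. At each point $p\in Z$ exactly one of the following holds:
\begin{enumerate}
\item $f$ extends to a smooth isometric immersion of a neighbourhood of $p$;
\item the two asymptotic directions have a common limit at $p$, and the absolute value of the mean curvature tends to infinity;
\item the asymptotic directions have positive index at $p$.
\end{enumerate}
The points of the third type form a closed discrete subset of $W$.
\end{theorem}

\begin{proof}
Apply Propositions \ref{indexprop} and \ref{zeroindex} to the asymptotic net, noting that the mean curvature is $-\cot\phi$. If the net extends smoothly to a disc $V$ about $p$, it defines an isometric immersion of $V$ with the same second fundamental form as $f$. Since $V\setminus Z$ is connected, the two immersions agree there after a rigid motion.
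\end{proof}

\begin{example}
In geodesic polar coordinates $(r,t)$ with $0<r$ and $\cosh r<2$, the map
$$
f=\Big(\tfrac12\sinh r\cos2t,\ \tfrac12\sinh r\sin2t,\ \int_0^r\sqrt{1-\tfrac14\cosh^2s}\;\dd s\Big)
$$
is an isometric immersion of a punctured disc. The puncture is of type (3), with index $1$.
\end{example}

\begin{example}
There can be uncountably many points of type (2). Set $t=u+v$ and $s=u-v$, and solve $\phi_{tt}-\phi_{ss}=\sin\phi$ with $\phi=a(s)$ and $\phi_t=0$ on $t=0$. Here $0\leq a\leq1$ is smooth and vanishes exactly on a Cantor set $K$ of dimension zero. By d'Alembert's formula and Picard iteration, for small $|t|$ we have $0<\phi<\pi$ except on $K\times\{0\}$.

The frame equations for $\phi$ can be integrated across its zeros. They give smooth maps $F$ into $\HH^2$ and $\tilde f$ into $\E^3$, both inducing the form \eqref{sg}. Near a point of $K\times\{0\}$, one coordinate of $F$ is a submersion, and the other is strictly monotone along its level curves, because the Jacobian is positive off a totally disconnected set. So $F$ is a local homeomorphism, and $\tilde f\circ F^{-1}$ has a Cantor set of singular points of type (2).
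\end{example}

\subsection{Points with a regular side}

\begin{proposition}\label{oneside}
Let $p\in Z$. Suppose that a second Chebyshev net is defined on a full neighbourhood of $p$, with coordinates $(u,v)$ centred at $p$. Suppose that one of the half-neighbourhoods $\{u<0\}$ and $\{v<0\}$ misses $Z$, and that the two nets agree on it. Then the given net extends smoothly to a neighbourhood of $p$.
\end{proposition}

\begin{proof}
By symmetry, we may assume that the half-neighbourhood is $\{u<0\}$. It is enough to prove that $\ind(p)=0$. For then $\PP$ and $\QQ$ have limits at $p$, these are the two directions of the second net, and Proposition \ref{zeroindex} applies.

Let $T$ be the curve $u=0$. Take Klein coordinates centred at $p$, with the $x$-axis tangent to $T$ and with $\{u>0\}$ above $T$. Let $\alpha\in(0,\pi)$ be the value of $\theta$ at $p$ for the second net. Let $\Omega$ be an admissible disc centred at $p$, so small that $T$ meets every concentric circle in $\overline\Omega$ in exactly two points. Let $\Omega^+$ be the part of $\Omega$ above $T$.

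By continuity the nets agree on $T\setminus Z$, so a segment which meets $T$ is contained in $T$. There are only countably many such segments. A segment below $T$ is a curve $u=\textup{const}<0$ and does not end at $p$. Therefore almost every segment which ends at $p$ lies in $\Omega^+$ and has its other end on $\partial\Omega$.

\textbf{Leaves arrive radially:} Fix admissible radii $r_k\leq2^{-k}$, decreasing to zero. For a segment running from $\partial\Omega$ to an end $e$ at $p$, let $z_k$ be its last point on the circle of radius $r_k$, and let $h_k$ be the height of the tail from $z_k$ to $p$. These tails lie in the disc of radius $r_k$, so $\int h_k\,\dd\mu\leq Cr_k^2$. Hence $\sum h_k/r_k$ is finite almost everywhere.

By Lemma \ref{nested}(2), for almost every such segment, $z_k$ is at distance $o(r_k)$ from the line through $p$ with direction $\theta_e$. If the segment lies in $\Omega^+$ and $\theta_e\in(0,\pi)$, this means that
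\begin{equation}\label{radial}
\arg z_k\to\theta_e .
\end{equation}
Call a segment \emph{radial} if it runs in $\Omega^+$ from $\partial\Omega$ to $p$, has $\theta_e\in(0,\pi)$, and satisfies \eqref{radial}.

\textbf{The order of arrival:} Suppose that $\ind(p)>0$. Then $\theta$ takes every value on each small admissible circle. By Lemma \ref{sweep}, there is a radial segment $\gamma$ whose limiting direction $c$ lies in $(0,\alpha)$. It divides $\Omega^+$ into two Jordan domains. Let $S$ be the one adjacent to the right half of $T$.

On the circle of radius $r_k$, let $\tau_k$ be the arc which starts on the right half of $T$ and runs anticlockwise until it first meets $\gamma$. Its interior lies in $S$. As $k\to\infty$, the angle $\theta$ tends to $\alpha$ at the initial point of $\tau_k$, and to $c$ modulo $\pi$ at the final point. Fix a small $\eta>0$. For large $k$, the branch of $\theta$ which starts near $\alpha$ must then cross one of the intervals
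$$
[c+\eta,\alpha-\eta],\qquad[\alpha+\eta,\pi-\eta].
$$
Pass to a subsequence along which the interval is the same, and apply Lemma \ref{sweep} again. We obtain a radial segment $\gamma'$ with limiting direction $c'\in(c,\pi)$ which meets some $\tau_k$, and which therefore lies in $S$.

The tail of $\gamma$ from $z_k$ to $p$ divides the part of $\Omega^+$ inside the circle of radius $r_k$ into two domains. The right-hand one coincides with $S$ near $p$, because the rest of $\gamma$ stays away from $p$. It thus contains the corresponding tail of $\gamma'$, apart from its first point $z_k'$, and so $\arg z_k'<\arg z_k$. By \eqref{radial} we get $c'\leq c$, a contradiction.
\end{proof}

\section{The extension of Hilbert's theorem}\label{mainsection}

\begin{theorem}\label{mainthm}
Let $Z\subset\HH^2$ be a closed set with $\Hm^{1/2}(Z)=0$. Then there is no Chebyshev net on $\HH^2\setminus Z$. In particular, there is no smooth isometric immersion $\HH^2\setminus Z\to\E^3$.
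\end{theorem}

\begin{proof}
Suppose that there is such a net. Its local smooth extensions are unique, since $\HH^2\setminus Z$ is dense. After replacing $Z$ by a closed subset, we may assume that the net does not extend smoothly to any point of $Z$.

By \eqref{sigmagrows}, $\sigma$ is not identically zero. So there is an integral arc of $\PP$, parameterized by $u\in[0,l]$, along which $\sigma\geq\sigma_0>0$. Let $\gamma_u$ be the forward half-leaf starting at $u$. If $\gamma_u$ has finite length, it converges to a point of $Z$, with a positive limit of $\sigma$. By Corollary \ref{nodiv}, almost every $\gamma_u$ has infinite length. Shortening the arc, we may assume that this holds for $\gamma_0$ and $\gamma_l$.

Let $b\in(0,\infty]$ be the supremum of the numbers $v$ such that every $\gamma_u$ is defined on $[0,v]$. The map $F(u,v)=\gamma_u(v)$, on $[0,l]\times[0,b)$, is locally the inverse of a Chebyshev chart. The angle $\phi$, pulled back by $F$, satisfies
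$$
\phi_{uv}=\sin\phi,\qquad0<\phi<\pi,\qquad\phi_u\geq\sigma_0 .
$$

\textbf{The strip is infinite:} Suppose that $b<\infty$. The Goursat problem for the sine-Gordon equation, with the given data on $[0,l]\times\{0\}$ and along $\gamma_0$, has a smooth solution on $[0,l]\times[0,\infty)$ which extends $\phi$. On the line $v=b$ this solution is increasing in $u$. Its values at $u=0$ and $u=l$ lie in $(0,\pi)$, because $\gamma_0(b)$ and $\gamma_l(b)$ are not in $Z$. It therefore has values in $(0,\pi)$ on $[0,l]\times[0,b+\varepsilon]$, for some $\varepsilon>0$.

On this rectangle the metric \eqref{sg} has curvature $-1$, and $F$ extends to it as a local isometry. By the definition of $b$, some point $p=F(u_*,b)$ belongs to $Z$, and $0<u_*<l$. Near $p$, the local inverse of $F$ defines a second Chebyshev net. Its half-neighbourhood $\{v<b\}$ misses $Z$, and the two nets agree there. By Proposition \ref{oneside} the given net extends smoothly to $p$, contrary to our assumption. Hence $b=\infty$.

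\textbf{Holmgren's argument:} For $l/3\leq u\leq2l/3$ and all $v\geq0$ we have
$$
\sigma_0l/3\leq\phi(u,v)\leq\pi-\sigma_0l/3 .
$$
Consequently $\phi_u(u,v)\geq v\sin(\sigma_0l/3)$ for these $u$. For large $v$ this gives $\phi(2l/3,v)-\phi(l/3,v)>\pi$, which is impossible.
\end{proof}

\begin{corollary}\label{spaceforms}
Let $S$ be a complete surface of constant curvature $-1$, and let $Z\subset S$ be closed with $\Hm^{1/2}(Z)=0$. Then $S\setminus Z$ has no smooth isometric immersion into a Riemannian $3$-manifold of constant curvature $c>-1$.
\end{corollary}

\begin{proof}
Lift $Z$, and the immersion, to the universal cover $\HH^2$ of $S$. The complement $U$ of the lifted set is oriented, and the second fundamental form is defined on $U$ at least up to sign. Divided by $\sqrt{1+c}$, it locally solves the Gauss--Codazzi equations of a pseudospherical surface in $\E^3$. If the $3$-manifold is orientable, the sign is well defined, so the asymptotic directions form a Chebyshev net on $U$, contradicting Theorem \ref{mainthm}.

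In general, since the lifted set has zero length, any two points of $U$ are joined in $U$ by paths of length arbitrarily close to their distance. Pass to the orientable double cover of the $3$-manifold. Whenever the immersion lifts to this cover, the previous argument applies. It does lift if the $3$-manifold is complete, because it then extends to a $1$-Lipschitz map of the simply connected space $\HH^2$. As usual for space forms, completeness is understood in the statement.
\end{proof}

\section{Totally disconnected singular sets}\label{examplesection}

In this section we construct an immersion whose singular set contains no curve. We immerse many small pieces of $\HH^2$ independently, and join them by thin strips which solve a geometric Cauchy problem.

\subsection{Joining two pieces}
The first lemma is a classical local form of the non-characteristic geometric Cauchy problem. We include the argument, since the version in \cite{bs} has an extra hypothesis on principal directions.

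\begin{lemma}\label{cauchy}
Let $\gamma$ be an embedded compact unit speed arc in $\HH^2$, with geodesic curvature $\kappa_g$. Let $c$ be a unit speed curve in $\E^3$, on the same parameter interval, with $|c''|>|\kappa_g|$. Then a neighbourhood of $\gamma$ has a smooth isometric immersion $f$ with $f\circ\gamma=c$ and $II(\gamma',\gamma')>0$. These conditions determine the germ of $f$ along each open subarc.
\end{lemma}

\begin{proof}
There is a unique unit normal field $N$ along $c$ such that $c''=\kappa_g\,N\times c'+\kappa_nN$ with $\kappa_n>0$. It determines $II(\gamma',\cdot\,)$, and the Gauss equation then determines $II$ along $\gamma$. This gives $P$, $Q$ and $\phi$ along $\gamma$, and $\gamma'=u'P+v'Q$ with $u'v'>0$. The equation $\nabla_{\gamma'}P=-\phi_uu'JP$ gives $\phi_u$. These are Cauchy data for the sine-Gordon equation on a non-characteristic curve. The unique local solution yields a pseudospherical surface, on which this curve has geodesic curvature $\kappa_g$ and the same Darboux frame equations as $(c,N)$. This is the required immersion, up to isometries of $\HH^2$ and $\E^3$.
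\end{proof}

We say that a continuous map $f:\HH^2\to\E^3$ is \emph{regular} on a set if it is a smooth isometric immersion on a neighbourhood of that set.

\begin{lemma}\label{bridge}
Let $f$ be regular on a closed set $A$, and let $\beta$ be a smooth embedded arc which meets $A$ exactly in its endpoints. Let $V$ be an open neighbourhood of $\beta$ such that $f(V)$ lies in an open ball $D$. Then there are an arc $\gamma$, homotopic to $\beta$ in $V$ with fixed endpoints, and a continuous map $\tilde f$, regular on $A\cup\gamma$, such that $\tilde f=f$ near $A$ and outside $V$, and $\tilde f(V)\subset D$.
\end{lemma}

\begin{proof}
By bending $\beta$ close to its ends, and making it wind back and forth in between, we obtain an embedded unit speed arc $\gamma:[0,l]\to V$, meeting $A$ only in its endpoints, and numbers $0<a<b<l$ with the following properties. The map $f$ is regular on $\gamma([0,a]\cup[b,l])$, we have $II(\gamma',\gamma')>0$ at $a$ and $b$, and the vector
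$$
m_0=\frac{f(\gamma(b))-f(\gamma(a))}{b-a}
$$
satisfies $0<|m_0|<1$.

We look for a unit speed curve $c:[a,b]\to D$, equal to $f\circ\gamma$ near $a$ and $b$, with $|c''|>|\kappa_g|$. The construction is a standard one from convex integration \cite{gromov}. For $m$ near $m_0$, the circle $\{X\in\SSS^2:\ip{X}{m}=|m|^2\}$ has barycentre $m$. Define a smooth curve $T_m:[a,b]\to\SSS^2$, depending continuously on $m$, as follows. Near $a$ and $b$ it is the tangent of $f\circ\gamma$. On $[a+\delta,b-\delta]$ it makes $n$ turns around the circle at constant speed. On the remaining two intervals it follows regular connecting arcs. For $\delta$ small and $n$ large, these can be parameterized so that $|T_m'|>|\kappa_g|$ everywhere.

The mean value of $T_m$ is $m+O(\delta)$, uniformly in $m$. By Brouwer's theorem, it equals $m_0$ for some $m=m_0+O(\delta)$. For this $m$, the primitive $c$ of $T_m$ which starts at $f(\gamma(a))$ ends at $f(\gamma(b))$. It is uniformly close to the straight segment between these points, and so it lies in $D$.

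Lemma \ref{cauchy} gives an isometric immersion $f_1$ near $\gamma([a,b])$ which, by uniqueness, we can take to agree with $f$ near $\gamma(a)$ and $\gamma(b)$. Set $\tilde f=\chi f_1+(1-\chi)f$, where $0\leq\chi\leq1$ is equal to $1$ near $\gamma([a,b])$ and is supported in a sufficiently thin neighbourhood of this arc.
\end{proof}

\subsection{The construction}

\begin{theorem}\label{cantorthm}
Let $\psi:[0,\infty)\to[0,\infty)$ be continuous and increasing, with $\psi(t)/t\to0$ as $t\to0$. Let $g:\HH^2\to\E^3$ be continuous and let $\varepsilon>0$. Then there are a closed, totally disconnected set $Z\subset\HH^2$, of zero Hausdorff measure for the gauge $\psi$, and a continuous map $f:\HH^2\to\E^3$, such that $|f-g|\leq\varepsilon$ and $f$ is a smooth isometric immersion of $\HH^2\setminus Z$.
\end{theorem}

Taking $\psi(t)=t/\log(1/t)$ for small $t$, we obtain a set of Hausdorff dimension at most one.

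\begin{proof}
Identify $\HH^2$ with $\real^2$ by a diffeomorphism. Squares, grids and polygons refer to $\real^2$. We construct compact polygonal sets $A_k$, each in the interior of the next, and continuous maps $f_k$, regular on $A_k$, such that $f_k=f_{k-1}$ near $A_{k-1}$ and $|f_k-f_{k-1}|\leq2^{-k}\varepsilon$. Start with $A_0=\emptyset$ and $f_0=g$. The $k$th step takes place in and near the square $S_k=[-k,k]^2$, and has two parts.

\textbf{Adding islands:} Divide $S_k$ by a fine grid, and let $\Gamma$ be the union of the grid lines and $\partial A_{k-1}$. As $\Gamma$ is a finite union of segments, its $w$-neighbourhood in $S_k$ is covered by $O(1/w)$ sets of hyperbolic diameter at most $w$. Choose $w<1/k$ such that the sum of $\psi(\diam)$ over this cover is less than $1/k$.

In each open cell, choose a compact polygonal set, disjoint from $A_{k-1}$, which contains all points of the cell that lie neither in $A_{k-1}$ nor in the $w$-neighbourhood of $\Gamma$. Near this set, use a cut-off function to replace $f_{k-1}$ by an isometric immersion of the cell which agrees with $f_{k-1}$ at one point. If the grid is fine enough, such immersions exist and the change is less than $2^{-k-1}\varepsilon$.

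\textbf{Adding bridges:} Take a second grid covering $S_k$, of very small mesh less than $1/k$, in general position with respect to the polygonal set obtained so far. Add a tiny island, as above, around each vertex not already in that set. The part of the grid which remains uncovered consists of finitely many segments with disjoint closures. Apply Lemma \ref{bridge} to each of them, using disjoint neighbourhoods which are thin compared with the mesh. If the mesh is small enough, the change in this part is again less than $2^{-k-1}\varepsilon$.

Let $f_k$ be the resulting map. Let $A_k$ be a polygonal neighbourhood of $A_{k-1}$, the islands and the deformed grid, on which $f_k$ is regular.

\textbf{The limit:} The maps $f_k$ converge uniformly to a continuous map $f$, which is a smooth isometric immersion of the open set $\bigcup A_k$. Let $Z$ be the complement of this set. For $k\geq j$, the set $Z\cap S_j$ is contained in the cover chosen at the $k$th step. Hence $Z$ has zero measure for the gauge $\psi$.

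Finally, let $z$ and $z'$ be distinct points of $Z$. For large $k$, the boundary of a block of $3\times3$ cells of the second grid, with $z$ in the central cell, winds once around $z$ and does not wind around $z'$. The same is true of its deformation, which lies in $A_k$. So no connected subset of $Z$ contains both points.
\end{proof}

\end{document}
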